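# Localization as a memory effect in triangle-biased random regular graphs and constrained Erdős–Rényi networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chemical potential for 3-cycles breaks a random regular graph (RRG) or a constrained Erdős–Rényi network (CERN) into clusters, whose soft Laplacian modes form a separate spectral zone. Simulations have found this zone localized, with Poisson or semi-Poisson statistics. We derive its limiting law rigorously from the Gibbs measure when the clusters are large and weakly coupled. In exponentially long-lived states with unequal clusters, the inverse eigenvalues are proportional to the critical points of an explicit polynomial. For random cluster sizes the modes are localized and obey Šeba statistics, which are neither Poisson nor semi-Poisson. For nearly equal clusters of an RRG the zone converges to a Rosenzweig–Porter ensemble and has a non-ergodic delocalized regime. In an explicit range of parameters we prove that equilibrium equalizes the clusters, and the zone is then fully delocalized with GOE statistics. We also obtain the density of the main zone. It is a mixture of semicircles and can have a triangular peak.

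## I. Introduction

Level statistics give a standard test of localization. Extended states usually follow the Gaussian Orthogonal Ensemble (GOE), and localized states the Poisson law. The Rosenzweig–Porter (RP) model exhibits a third possibility: states that are extended, yet occupy a vanishing fraction of the system [1,2].

Avetisov, Gorsky, Nechaev and Valba [3] applied this test to networks with fixed degrees and a chemical potential $\mu$ for 3-cycles. Such networks split into dense clusters at large $\mu$ [4] and show hysteresis [5]. The numerical findings of [3] are:

- The "second" zone, with one eigenvalue per cluster, has Poisson statistics, although there is no on-site disorder.
- The main zone has GOE statistics and a triangle-shaped density.
- A clustered network assembled by hand has neither the Poisson zone nor the triangular shape.

Kochergin, Khaymovich, Valba and Gorsky [6] later found semi-Poisson statistics in the second zone and noted a resemblance to the Richardson model. They attributed the triangular shape to topologically equivalent nodes. Inter-cluster links were studied further in [7]. On the rigorous side, van der Hoorn, Lippner and Mossel [8] proved that regular graphs conditioned on many triangles contain near-cliques, when the degree is a sufficiently small power of the size. We know of no earlier theorem on level statistics in this ensemble.

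We address two questions:

- What is the limiting law of the second zone?
- Is its localization a property of the equilibrium state?

Suppose there are $M$ clusters, with about $\lambda$ links between each pair. The answer depends on the excess sizes $s_i$, that is, on how much each cluster exceeds a clique of the prescribed degree.

| Relative spread of the $s_i$ | Clusters covered by a mode | Statistics |
|---|---|---|
| order one | $O(1)$ | Šeba |
| $M^{\gamma/2-1}\lambda^{-1/2}$, $1<\gamma<2$ | $M^{2-\gamma+o(1)}$ | GOE |
| $o(\lambda^{-1/2})$ (equilibrium) | $M^{1-o(1)}$ | GOE |

All three rows occur at the same size, degree and chemical potential. Thus we prove the localization reported in [3] for metastable states, correct its level statistics, and show that it fails in equilibrium. The degree tends to infinity first, and $M$ afterwards.

The limiting random matrices are known objects, and we use published results about them. The new part is their derivation from the graph ensemble. Section II obtains the second zone, and Section III treats equilibrium. Section IV discusses the three regimes, Section V the main zone, and the Conclusion what remains open.

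## II. The second zone of weakly coupled CERN and RRG

### A. Model and results

Prescribe degrees $d_1,\dots,d_N$ with even sum, and let $T(G)$ count the 3-cycles of a simple graph $G$ with these degrees. The Gibbs measure is

$$\mathbb P(G)=Z^{-1}e^{\mu T(G)}.$$

The Metropolis dynamics rewires two links at a time and is reversible for $\mathbb P$. Write $A$ for the adjacency matrix and $0=E_0\le E_1\le\dots$ for the Laplacian eigenvalues.

Fix $M\ge2$ and a small $\varepsilon>0$, and let the integer $d$ tend to infinity. Define $s$ and $\lambda$ by

$$N=M(d+1+s),\qquad \lambda=\frac{d^3e^{-\mu d}}{s}.$$

We use two sets of assumptions.

**(A)** $\;d^\varepsilon\le s\le d^{1-\varepsilon}$, $\;\lambda\to\infty$, $\;\lambda\le d^{1-\varepsilon}s$, and $\max_v|d_v-d|=o(s)$.

**(B)** (A) holds, all $d_v=d$, and $\lambda\le d^{-\varepsilon}\min(s^2,d/s)$.

Assumption (A) implies $3\varepsilon\log d\le\mu d\le3\log d$. It covers the RRG. It also covers a typical CERN of mean degree $d$ when $s\gg\sqrt{d\log d}$.

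Partition the vertices into clusters $V_1,\dots,V_M$ of sizes $m_i=d+1+s_i$, where $s_i/s\to\sigma_i>0$. Call a link between two clusters a *bridge*, and a missing link inside a cluster a *hole*. Let $B$ be the graph of bridges, and $b_v,h_v$ the numbers of bridges and holes at $v$. The degree constraint reads

$$h_v=s_i+(d-d_v)+b_v,\qquad v\in V_i. \tag{1}$$

The *sector* of the partition consists of the graphs with

$$\max_v b_v\le\delta d,\qquad |B|\le\delta ds .$$

Here $\delta>0$ is a sufficiently small constant. The *frozen state* is $\mathbb P$ conditioned on the sector. Different partitions have disjoint sectors, because two vertices share a cluster exactly when they have more than $d/2$ common neighbours.

Constants $C$ and those in $O(\cdot)$ may depend on $M,\varepsilon,\sigma$, but not on $\delta$. Constants $c>0$ may also depend on $\delta$. "With high probability" means with probability tending to one.

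The *amplitudes* of a vector $\psi\in\mathbb R^N$ are $m_i^{-1/2}\sum_{v\in V_i}\psi(v)$. A unit eigenvector *converges* to a unit vector of $\mathbb R^M$ if its amplitudes do, up to sign.

**Theorem 1 (frozen states).** *Assume (A). In the frozen state the following hold, with limits in probability.*

*(a) The Metropolis dynamics started in this state stays in the sector for $e^{cd}$ steps, with probability at least $1-e^{-cd}$.*

*(b) With high probability $E_\alpha=d+O(s)$ for all $\alpha\ge M$. Put $u_i=\sqrt{\sigma_i}$, and let $y_1\ge\dots\ge y_{M-1}$ be the critical points of $\prod_i(y-u_i)$. Then*

$$\frac d\lambda\,E_\alpha\;\longrightarrow\;\frac1{y_\alpha}\sum_i\frac1{u_i},\qquad 1\le\alpha\le M-1. \tag{2}$$

*If the $u_i$ are distinct, the corresponding eigenvector converges to the normalized vector $\big(1/(y_\alpha-u_i)\big)_{i\le M}$.*

*(c) The empirical spectral law of $(A+1)/\sqrt s$ converges to the average of the centred semicircle laws of variances $\sigma_1,\dots,\sigma_M$.*

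For equal clusters the limit (2) is degenerate, and fluctuations determine the zone. For symmetric weights $a_{ij}$, let $L(a)$ be the matrix of the form $\sum_{i<j}a_{ij}(x_i-x_j)^2$. Let $[X]_\perp$ denote the compression of $X$ to the subspace $\sum_ix_i=0$.

**Theorem 2 (nearly equal clusters).** *Assume (B), and let $s_i=s-(2\tau_i+o(1))s/\sqrt\lambda$ with fixed $\tau_i$, so that $\sum_i\tau_i=0$. In the frozen state the numbers*

$$\lambda^{-1/2}\Big(\frac NM E_\alpha-M\lambda\Big),\qquad 1\le\alpha\le M-1,$$

*and their eigenvectors converge jointly in law to the eigenvalues and eigenvectors of*

$$\mathcal H=\big[L(g)+M\,\mathrm{diag}(\tau)\big]_\perp, \tag{3}$$

*where the $g_{ij}$, $i<j$, are independent standard Gaussians.*

**Theorem 3 (equilibrium).** *Assume (B) and $s\le d^{1/2-\varepsilon}$. Under the unconditioned measure $\mathbb P$, with high probability $G$ lies in a sector with $\max_i|s_i-s|=o(s/\sqrt\lambda)$. Consequently Theorem 2 holds for $\mathbb P$ with $\tau=0$, and the main zone is a single semicircle.*

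For example, all these assumptions hold for $s\sim d^{1/3}$ and $\mu=\frac{13}{6}\frac{\log d}{d}$. We do not require $M$ or $d+1$ to divide $N$.

### B. Statistics of holes and bridges

Let $F_i$ be the graph of holes in $V_i$, and put $H_i=2|F_i|$.

**Lemma 1.** *For any graph and any partition,*

$$T=\sum_i\binom{m_i}3-\frac12\sum_i(m_i-2)H_i+R,\qquad 0\le R\le\frac12\sum_v(h_v^2+b_v^2). \tag{4}$$

*Adding or deleting one hole or bridge changes $R$ by $O(\max_v(h_v+b_v))$.*

*Proof.* By inclusion–exclusion, the number of 3-cycles inside $V_i$ is

$$\binom{m_i}3-(m_i-2)|F_i|+\sum_{v\in V_i}\binom{h_v}2-T(F_i),$$

and $T(F_i)\le\sum_{v\in V_i}\binom{h_v}{2}$. Every other 3-cycle contains two bridges meeting at a vertex. Each configuration counted in $R$ is therefore a pair of incident holes or bridges, possibly with a condition on the third side. Both claims follow. ∎

We also use McKay's enumeration theorem [9]. Let a degree sequence $(h_v)$ have even sum $H$ and maximum $D$, with $D^2=o(H)$. Then the number of simple graphs realizing it is

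$$e^{-O(D^2)}\,\frac{(H/e)^{H/2}}{\prod_vh_v!}. \tag{5}$$

For every sequence this number is at most $2(H/e)^{H/2}/\prod_v h_v!$, by counting pairings.

In particular, the sector is nonempty. With no bridges, an even number of clusters have odd $H_i$. Join these clusters in pairs by single bridges and apply (5).

Let $e_{ij}$ count the bridges between $V_i$ and $V_j$. Put

$$\lambda_{ij}=\frac{\lambda s}{\sqrt{s_is_j}},\qquad \Delta=d^{\varepsilon/4}\Big(1+\frac\lambda d\Big),\qquad \Lambda=d^{\varepsilon/8}\lambda,$$

$$\eta=\mu s+\frac{\Delta+\max_v|d_v-d|}{s}+\frac{\Lambda}{\Delta d}.$$

Under (A), $\eta\to0$. Under (B) we have $\lambda\le d^{2/3-\varepsilon}$, and

$$\eta\sqrt\lambda=O\big(\sqrt{s/d}\,\log d+d^{-\varepsilon/4}+\lambda^{3/2}/d\big)\to0. \tag{6}$$

Let $w(B)$ be the total weight $e^{\mu T}$ of the graphs with the prescribed degrees and bridge graph $B$.

**Lemma 2.** *Assume (A). Let $B'$ obey the sector constraints and consist of $B$ and two more bridges between $V_i$ and $V_j$. Then*

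$$w(B')\le\big(d^{C\delta}\lambda/d^2\big)^2\,w(B). \tag{7}$$

*If all degrees of $B'$ are at most $\Delta$, then*

$$w(B')=(1+O(\eta))\Big(\frac{\lambda_{ij}}{m_im_j}\Big)^2w(B). \tag{8}$$

*Proof.* Let the new bridges end at $v,w\in V_i$ and $v',w'\in V_j$. We allow $v=w$ or $v'=w'$. By (1), the hole degrees increase at these endpoints and nowhere else.

Relate the old and new hole graphs in $V_i$ by a switching in the style of McKay and Wormald [10]:

$$\{ax,\;a'y\}\;\longleftrightarrow\;\{va,\;wa',\;xy\}.$$

A move is specified by $(a,x,a',y)$. It is valid if these are five distinct pairs of distinct vertices, and the pairs being inserted are not already holes.

Let $J$ bound the sum of hole degrees over any closed neighbourhood, in either hole graph. By (1), we may take $J=O(\delta ds)$ throughout the sector, and $J=O(s^2)$ when $b_v\le\Delta$ for all $v$. Also $H_i\asymp ds$.

*Forward moves.* Choose two oriented holes $ax$ and $a'y$, in $H_i^2$ ways. A choice fails if $a$ is in the closed neighbourhood of $v$, or $a'$ in that of $w$, or $y$ in that of $x$, or two pairs coincide. This excludes $O(JH_i)$ choices.

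*Backward moves.* Choose distinct holes $va$ and $wa'$, in $(1+O(1/s))h_vh_w$ ways. Then choose an oriented hole $xy$. All but $O(J)$ of the $H_i+2$ choices are valid.

Perform such moves in both clusters and count them in both directions. Each cluster gains one hole. By Lemma 1, $R$ changes by $O(D)$, where $D$ bounds all $h_v+b_v$. Therefore

$$w(B')=w(B)\,e^{-\mu(m_i+m_j-4)}\,\frac{H_iH_j}{h_vh_wh_{v'}h_{w'}}\;\exp O\Big(\mu D+\frac J{ds}+\frac1s\Big).$$

In the sector $D=O(\delta d)$ and all hole degrees are at least $s/C$, which gives (7). If $b_v\le\Delta$ everywhere, then $D=O(s)$, and $h_v$ and $H_i/m_i$ both equal $(1+O(\eta))s_i$. This gives (8). ∎

Let $\mathcal G$ be the event that all $b_v\le\Delta$ and all $e_{ij}\le\Lambda$.

**Lemma 3.** *In the frozen state, under (A):*

*(i) $\mathcal G$ holds with high probability. The event that $\max_v b_v>\delta d-2$ or $|B|>\delta ds-2$ has probability at most $e^{-cd}$.*

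*(ii) $e_{ij}/\lambda_{ij}\to1$ in probability.*

*(iii) Under (B), the variables $(e_{ij}-\lambda_{ij})/\sqrt{\lambda_{ij}}$, $i<j$, converge to independent standard Gaussians.*

*Proof.* Fix a set $\mathcal S$ of vertex pairs between $V_i$ and $V_j$, and let $p_n$ be the probability that it contains $n$ bridges. The sector constraints survive the deletion of bridges. Hence (7) gives

$$(n+2)(n+1)\,p_{n+2}\le\nu^2p_n,\qquad \nu=|\mathcal S|\,d^{C\delta}\lambda/d^2 .$$

Thus $\sum_{n\ge x}p_n\le C\,2^{2\nu-x}$. Choose $\delta$ so that $C\delta<\varepsilon/16$. If $\mathcal S$ consists of the pairs at one vertex, then $\nu=o(\Delta)$. If it consists of all pairs, then $\nu=o(\Lambda)$. A union bound proves (i).

Now condition on $\mathcal G$ and on all counts except $e_{ij}$. The parity of $e_{ij}$ is then fixed, because $H_i$ is even. Let $p_n$ denote its conditional law.

At most $O(\Lambda/\Delta)$ vertices have $b_v>\Delta-2$. So if $n+2\le\Lambda$, an ordered pair of bridges can be added within $\mathcal G$ in $(1+O(\eta))(m_im_j)^2$ ways. It can be removed in $(n+2)(n+1)$ ways. By (8),

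$$\frac{p_{n+2}}{p_n}=(1+O(\eta))\,\frac{\lambda_{ij}^2}{(n+1)(n+2)} .$$

Thus $p_n$ is the Poisson law of mean $\lambda_{ij}$, restricted to one parity and to $n\le\Lambda$, and reweighted by $\exp O(\eta(|n-\lambda_{ij}|+1))$.

At distance $x$ from their mean, Poisson weights are at most $Ce^{-\min(x^2/\lambda,\,x)/C}$ times their maximum. Since $\eta\to0$, this proves (ii). Under (6) the reweighting is negligible in total variation. The conditional law is then asymptotically Gaussian, uniformly in the other counts. This uniformity gives the independence in (iii). ∎

### C. Reduction to a matrix of clusters

*Proof of Theorem 1(a).* Reject every move that leaves the sector. The resulting chain is reversible for the frozen state. It agrees with the true chain until an exit is attempted, which can happen only on the exceptional event of Lemma 3(i). Sum the probability of that event over time, and decrease $c$. ∎

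*Proof of Theorems 1(b) and 2.* Let $P$ project onto the vectors that are constant on each cluster, and let $Q=1-P$. The graph Laplacian is

$$\mathcal L=L_K-L_F+L_B .$$

The three terms are the Laplacians of the complete graphs on the $V_i$, of the holes, and of the bridges. The first two annihilate the range of $P$.

With high probability $\mathcal G$ holds and all $e_{ij}=O(\lambda)$. The spectrum of $Q\mathcal LQ$ on the range of $Q$ is then $d+O(s)$. In the basis of normalized cluster indicators,

$$P\mathcal LP=\mathbf m^{-1/2}L(e)\,\mathbf m^{-1/2},\qquad \mathbf m=\mathrm{diag}(m_i). \tag{9}$$

Since $L_B\ge0$,

$$\|Q\mathcal LP\|^2\le\|L_B\|\,\|PL_BP\|=O(\Delta\lambda/d).$$

For $E<d/2$, the Schur complement of $\mathcal L-E$ on the range of $P$ differs from $P\mathcal LP-E$ by $O(\Delta\lambda/d^2)$. So the lowest $M$ eigenvalues agree with those of (9) up to this error. Their eigenvectors have $\|Q\psi\|=o(1)$, and $P\psi$ solves the eigenvalue equation for (9) up to the same error. All other eigenvalues are $d+O(s)$.

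The error is $o(\lambda/d)$. By Lemma 3(ii), $d/\lambda$ times the matrix (9) converges to the Laplacian $L_*$ with weights $1/(u_iu_j)$.

Suppose the $u_i$ are distinct, and let $y$ be a critical point. Then $x_i=1/(y-u_i)$ satisfies $\sum_i x_i=0$ and $x_i/u_i=(x_i+1/u_i)/y$. With $S=\sum_j1/u_j$ we get

$$(L_*x)_i=\frac{Sx_i}{u_i}-\frac1{u_i}\sum_j\frac{x_j}{u_j}=\frac Sy\,x_i .$$

This gives all $M-1$ nonzero eigenvalues, and they are simple. Coinciding $u_i$ follow by continuity. Theorem 1(b) is proved.

Under the assumptions of Theorem 2, the Schur error is $o(\sqrt\lambda/d)$. So is the error from replacing $\mathbf m$ by $N/M$ in (9). Moreover,

$$\lambda_{ij}=\lambda+\sqrt\lambda\,(\tau_i+\tau_j+o(1)).$$

By Lemma 3(iii), $(e_{ij}-\lambda)/\sqrt\lambda$ converges in law to $\tau_i+\tau_j+g_{ij}$. When $\sum_i x_i=0$,

$$\sum_{i<j}(x_i-x_j)^2=M|x|^2,\qquad \sum_{i<j}(\tau_i+\tau_j)(x_i-x_j)^2=M\sum_i\tau_ix_i^2 .$$

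This gives (3). The law of $\mathcal H$ has a density, so its spectrum is almost surely simple and the eigenvectors converge too. ∎

## III. Equilibrium removes the disorder of cluster sizes

We prove Theorem 3. The mechanism is that the entropy of the holes is concave in the cluster size. We must also exclude vertices that belong to no cluster.

Put $\theta=e^{-\mu d}$ and

$$\phi(h)=\frac h2\log\frac{\theta dh}{e}-\log\Gamma(h+1),\qquad \omega(h)=h\log\frac hs-h+s,$$

$$\mathcal E=\frac ds+s^2\log d+d^{\varepsilon/2}\lambda .$$

The assumptions give

$$\mathcal E=o(d),\qquad \mathcal E\lambda=o(ds). \tag{10}$$

We have $\phi(s)=O(s\log d)$ and $e^{2\phi'(s)}=(1+O(1/s))\lambda/d^2$. For large $d$ and all $h\ge0$,

$$\phi(h)\le\phi(s)+\phi'(s)(h-s)-\tfrac14\omega(h). \tag{11}$$

To check (11), write $\log\Gamma(h+1)=h\log h-h+r(h)$. Then $\phi$ is an affine function minus $\omega/2+r$. By Stirling's formula, $r(s)+r'(s)(h-s)-r(h)$ is $O(\omega(h)/s)$ for $h\ge s/2$. For $h<s/2$ it is at most $O(\log s)$, while $\omega(h)\ge s/C$.

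Finally, for any integers $s_i$,

$$\sum_i\binom{d+1+s_i}{3}=T_0+\Big(\frac{d^2}2-\frac16\Big)\Big(\sum_is_i-Ms\Big)+O\Big(d\sum_is_i^2\Big), \tag{12}$$

provided $|s_i|\le d$. Here $T_0=M(d^3-d)/6+Ms(d^2/2-1/6)$.

**Step 1: a lower bound on $Z$.** Let $\mathcal N$ be the largest multinomial coefficient with total $N$ and $M$ parts. It is attained when all $|s_i-s|<1$.

For each such partition, add at most $M/2$ bridges to fix the parities. Then $h_v=s+O(1)$ and $\sum_v(h_v-s)=O(1)$. Apply (4) with $R\ge0$, together with (5) and (12), and expand around $h=s$. The second-order terms contribute $O(d/s)$, and we obtain

$$Z\ge\mathcal N\exp\big(\mu T_0+N\phi(s)-C\mathcal E\big). \tag{13}$$

**Step 2: approximate clusters.** The graphs of Step 1 have $Nd^2/6-o(d^3)$ triangles. There are at most $2^{N^2}$ graphs, and $\mu d\to\infty$. So with high probability $T=Nd^2/6-o(d^3)$.

The number of induced two-edge paths is $N\binom d2-3T=o(N^3)$. By the induced removal lemma [11], changing $o(N^2)$ pairs destroys all of them and leaves a disjoint union of cliques. Since $G$ is regular, all but $o(N)$ vertices lie in cliques of size $d+o(d)$. There are exactly $M$ of these.

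Let $V_i$ be the set of vertices with at least $(1-\delta)d$ neighbours in the $i$-th clique. Let $U$ be the remaining set, and $k=|U|$. Each $V_i$ differs from its clique by $o(d)$ vertices. Define $s_i$, holes and bridges using the graph $G-U$. Then:

- $k=o(d)$, $\;s_i=o(d)$, and $|B|=o(d^2)$;
- $h_v,b_v\le2\delta d$ for $v\notin U$;
- a vertex of $U$ has at most $(1-\delta/2)d$ neighbours in any $V_i$.

Each vertex of $U$ therefore lies in at most

$$(1-\delta/2)\,d^2/2+|B|+kd\;\le\; d^2/2-\delta d^2/5$$

triangles.

**Step 3: an upper bound.** Fix $U$, the partition, all links touching $U$, and $B$. Let $a_v\le k$ count the neighbours of $v$ in $U$. Then

$$h_v=s_i+a_v+b_v\quad(v\in V_i),\qquad \sum_is_i=Ms-k .$$

Put

$$Y=\sum_{v\notin U}(h_v^2+b_v^2)+dk^2+ds^2 .$$

The formula for $h_v$ shows that $d\sum_i s_i^2=O(Y)$. Hence also $\sum_i(|s_i|+1)H_i=O(Y)$. By (4), (12) and Step 2,

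$$T\le T_0-\frac{\delta kd^2}5-\frac d2\sum_iH_i+CY .$$

Jensen's inequality gives $H_i^{H_i/2}\le\prod_{v\in V_i}(m_ih_v)^{h_v/2}$. Replacing $m_i$ by $d$ costs a factor $e^{O(Y/d)}$. The pairing bound now shows that all choices of holes together have weight at most

$$\exp\Big(\mu T_0-\frac{\delta\mu kd^2}5+\sum_{v\notin U}\phi(h_v)+C\mu Y\Big). \tag{14}$$

Apply (11). Since $\sum_v a_v=kd+O(k^2)$, the terms of order $kd$ cancel in

$$\sum_{v\notin U}(h_v-s)=2|B|+\sum_im_i(s_i-s)+\sum_va_v=2|B|+O(Y/d).$$

As $|\phi'(s)|=O(\mu d)$, the last error is absorbed in $C\mu Y$.

It remains to bound $C\mu Y$. For small $\delta$ and $0\le h\le2\delta d$,

$$C\mu h^2\le2C\mu s^2+\omega(h)/8 .$$

For $h\le d^{2/3}$ this follows from $\omega(h)\ge(h-s)^2/(2\max(h,s))$. For larger $h$ it follows from $\omega(h)\ge\frac17h\log d$ and $\mu h\le6\delta\log d$. Furthermore,

$$\mu\sum_v b_v^2=O(\delta|B|\log d),\qquad \mu dk^2+k|\phi(s)|=k\cdot o(\mu d^2).$$

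So (14) is at most

$$\exp\Big(\mu T_0+N\phi(s)+C\mathcal E-\frac{\delta\mu kd^2}6-\frac18\sum_v\omega(h_v)\Big)\Big(\frac{d^{C\delta}\lambda}{d^2}\Big)^{|B|}. \tag{15}$$

**Step 4: summation.** There are at most $N^{M+k}\mathcal N\,2^{kN}$ choices of $U$, the partition, and the links touching $U$. For small $\delta$,

$$\sum_B\big(e\,d^{C\delta}\lambda/d^2\big)^{|B|}\le\big(1+e\,d^{C\delta}\lambda/d^2\big)^{N^2}\le e^{\mathcal E}.$$

Divide (15) by (13). The graphs with $k\ge1$ have total probability at most

$$\sum_{k\ge1}\exp\big(-\delta\mu kd^2/6+Ckd+C\mathcal E\big)\to0,$$

because $\mu d\to\infty$ and $\mathcal E=o(d)$. For $k=0$, the extra factor $e^{|B|}$ in the sum over $B$ shows that, with high probability,

$$|B|+\frac18\sum_v\omega(h_v)\le C\mathcal E .$$

In particular $|B|=o(d)$, so the mean hole degree in $V_i$ is $\bar h_i=s_i+o(1)$. By convexity and (10), $\omega(\bar h_i)\le C\mathcal E/d=o(s/\lambda)$. Since $s/\sqrt\lambda\to\infty$, this gives $|s_i-s|=o(s/\sqrt\lambda)$. The bound on $|B|$ also puts $G$ in the sector of this partition.

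Up to probability $o(1)$, then, $\mathbb P$ is a mixture of frozen states with $\tau=0$. Theorems 1(c) and 2 hold along every sequence of such partitions, and hence for the mixture. ∎

## IV. Interpretation: three regimes of localization without disorder

We now let $M\to\infty$ in the limits found above. A unit mode $\psi\in\mathbb R^M$ covers $1/I(\psi)$ clusters, where $I(\psi)=\sum_i\psi_i^4$ is its inverse participation ratio.

For a unit-intensity Poisson process $\mathcal P$ and a real number $\beta$, put

$$f(x)=\beta+\lim_{K\to\infty}\sum_{p\in\mathcal P,\ |p|\le K}\frac1{x-p}.$$

The zeros of $f$ form the *Šeba process*. Its level repulsion was found by Bogomolny, Gerland and Schmit [12]. Aizenman, Shamis and Warzel [13] obtained it for the Anderson model on the complete graph. We include a short proof of the properties we need.

**Theorem 4.**

*(a) Strong size disorder. In Theorem 1 take the $u_i$, up to a common normalizing factor, to be independent with a $C^1$ density $\rho$ compactly supported in $(0,\infty)$. Let $\rho(y)>0$. The points $M\rho(y)(y_\alpha-y)$ converge to the Šeba process with*

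$$\beta=\frac1{\rho(y)}\,\mathrm{p.v.}\!\int\frac{\rho(u)\,du}{y-u}.$$

*The mode at a zero $x$ converges in $\ell^2$ to the normalized vector $(1/(x-p))_{p\in\mathcal P}$, so $I$ has a strictly positive limit in law. The typical spacing $\mathfrak s$ of the limit process satisfies*

$$c\ell^2\le\mathbb P(\mathfrak s\le\ell)\le C\ell^2\quad(\ell\le1),\qquad \mathbb P(\mathfrak s>\ell)\le(1+\ell)e^{-\ell}. \tag{16}$$

*The number of levels in an interval of length $\ell\to\infty$ has variance $(1+o(1))\ell$.*

*(b) Weak size disorder. In Theorem 2 take $\tau_i=M^{\gamma/2-1}(\xi'_i-\bar\xi')$, where $1<\gamma<2$, the $\xi'_i$ are independent standard Gaussians and $\bar\xi'$ is their average. Put $a^2=M+M^\gamma$. At each fixed energy, the unfolded local statistics of $\mathcal H/a$ converge to those of the GOE. With high probability, every mode in a fixed bounded energy interval has $I=M^{\gamma-2+o(1)}$.*

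*(c) Equilibrium. For $\tau=0$, the spectral law of $\mathcal H/\sqrt M$ tends to the free convolution of the standard semicircle and Gaussian laws. For labels in $[\kappa M,(1-\kappa)M]$, with any fixed $\kappa>0$, the unfolded gaps have the GOE limit law, and $\max_i\psi_i^2\le M^{-1+o(1)}$ with high probability.*

*Proof of (a).* The points $p_i=M\rho(y)(u_i-y)$ converge to $\mathcal P$. The rescaled critical points are the zeros of $\sum_i1/(x-p_i)$.

Consider the points with $|p_i|>K$. Their contribution at $x=0$ has mean tending to $\beta$ and variance $O(1/K)$. For bounded $x$ it differs from its value at $0$ by $O(\sum_{|p_i|>K}p_i^{-2})$, which has mean $O(1/K)$. So the sum converges in law to $f$, locally uniformly away from the poles.

The function $f$ decreases strictly from $+\infty$ to $-\infty$ between consecutive poles. Hence the zeros converge and interlace with $\mathcal P$. The same tail bound gives $\ell^2$ convergence of the modes. Interlacing gives the number variance.

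Each spacing contains exactly one point of $\mathcal P$. The typical spacing is therefore obtained by adding a Poisson point at $0$ and taking the adjacent zeros $x_-<0<x_+$. It is at most the sum of two independent unit exponentials. This proves the lower bound and the tail bound in (16).

For the upper bound, let $\ell$ be small and put

$$\Theta=\sup_{|x|\le1/2}\Big|\beta+\sum_{|p|>1}\frac1{x-p}\Big|.$$

This variable has a finite second moment, so $\Theta\ge1/(2\ell)$ has probability $O(\ell^2)$. Otherwise, $f(x_+)=0$ and $x_+\le\ell$ force one of two events: there is a point in $(0,2\ell]$, or $\sum_{2\ell<p\le1}2/p\ge1/(2\ell)$. The last sum has mean $O(\log(1/\ell))$ and variance $O(1/\ell)$. Both events thus have probability $O(\ell)$. The condition $x_-\ge-\ell$ forces the mirror event on the negative axis, which is independent. The product is $O(\ell^2)$.

*Proof of (c).* The matrix is the Gaussian random Laplacian. For it, these statements are the local law, delocalization and gap universality results of Huang and Landon [14, Sec. 2.3].

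*Proof of (b).* By [14, Sec. 2.4], $[L(g)]_\perp$ has the law of $W+\sqrt M[\mathrm{diag}\,\xi]_\perp+\xi_0$. Here $W$ is a GOE matrix of size $n=M-1$ with off-diagonal variance one. The variables $\xi_0,\dots,\xi_M$ are standard Gaussians, and all of these are independent. Hence

$$\mathcal H/a\;\overset{d}{=}\;X+\sqrt{t/n}\,W,\qquad X=[\mathrm{diag}\,v]_\perp,\qquad t=n/a^2\sim M^{1-\gamma}. \tag{17}$$

The $v_i$ are independent standard Gaussians plus a common shift that tends to zero, and they are independent of $W$. This is the RP ensemble compressed to a hyperplane.

Fix a small $\kappa>0$, so that $n^{-1+3\kappa}\le t\le n^{-3\kappa}$. By Bernstein's inequality and interlacing, with high probability $\|X\|\le n$ and

$$1/C\le n^{-1}\,\mathrm{Im}\,\mathrm{Tr}\,(X-z)^{-1}\le C \tag{18}$$

for bounded $\mathrm{Re}\,z$ and $n^{-1+\kappa}\le\mathrm{Im}\,z\le10$. The same holds for $\mathrm{diag}\,v$. Condition on such a $v$. Two published results apply under these hypotheses.

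- The local correlation functions of (17) at a fixed energy converge to those of the GOE, after unfolding by the free-convolution density [15, Thm. 2.2].
- Let $q$ be a deterministic vector and $z=E+in^{-1+\kappa}$. With probability at least $1-n^{-C}$ for any $C$, uniformly in bounded $E$,
$$\mathrm{Im}\langle q,(\mathcal H/a-z)^{-1}q\rangle\le2\,\mathrm{Im}\langle q,(X-z')^{-1}q\rangle,$$
where $\mathrm{Im}\,z'\asymp t$ and $|z'-z|\le Ct\log n$ [16, Thm. 2.1 and Prop. 2.2].

The first result gives the level statistics. In the second, take for $q$ the projection of the $i$-th coordinate vector onto the hyperplane. With $r_j=1/(v_j-z')$,

$$\langle q,(X-z')^{-1}q\rangle=r_i-r_i^2\Big/\sum_jr_j,\qquad \Big|\sum_jr_j\Big|\ge M/C .$$

A mode of energy $E$ satisfies $\psi_i^2\le\mathrm{Im}\,z\cdot\mathrm{Im}\langle q,(\mathcal H/a-z)^{-1}q\rangle$. Therefore

$$\psi_i^2\le M^{2\kappa}\,\frac{t/M}{(v_i-E)^2+t^2}.$$

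This gives $I\le M^{2\kappa}/(Mt)$. By (18), only $O(M^{1+3\kappa}t)$ indices have $|v_i-E|\le M^{3\kappa}t$, and the other indices carry total weight $O(M^{-\kappa})$. Cauchy–Schwarz gives $I\ge M^{-3\kappa}/(CMt)$. Since $\kappa$ is arbitrary, (b) follows. ∎

The map (2) from $y_\alpha$ to $E_\alpha$ is smooth and monotone, so (a) describes the local statistics of the second zone itself. The quadratic bound in (16) rules out the Poisson law. The number variance rules out the semi-Poisson process, whose variance is asymptotic to $\ell/2$.

The limit does share linear repulsion and an exponential spacing tail with the semi-Poisson law, which is consistent with the fit in [6]. The matrix $L_*$ is diagonal plus rank one, so the resemblance to the Richardson model noted there has a precise counterpart.

## V. Triangle-shaped spectral density as a signature of unequal clusters

*Proof of Theorem 1(c).* We transfer the semicircle law by concentration, following the idea of Tran, Vu and Wang [17].

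The matrix $A+1$ equals a rank-$M$ matrix, plus the bridge matrix, minus the hole matrices. On $\mathcal G$ the bridge matrix has squared Hilbert–Schmidt norm $O(\Lambda)=o(Ns)$. By the rank and Hoffman–Wielandt inequalities, it suffices to treat each $F_i/\sqrt s$.

Condition on a bridge graph in $\mathcal G$ and on the other hole graphs. Then $F_i$ has prescribed degrees $(1+o(1))\sigma_is$. Its weight varies by at most a factor $e^{O(\mu ds^2)}=e^{o(ds)}$, by Lemma 1.

Put $p=H_i/m_i^2$. By (5) and Stirling's formula, the number of graphs with these degrees is

$$\exp\big(\tfrac12H_i\log(e/p)+o(ds)\big).$$

In the Erdős–Rényi ensemble $G(m_i,p)$, each of them has probability $\exp(-\frac12H_i\log(e/p)+o(ds))$. Thus any event for $F_i$ has at most $e^{o(ds)}$ times its Erdős–Rényi probability.

For a convex Lipschitz function $\chi$, the quantity $m_i^{-1}\mathrm{Tr}\,\chi(F_i/\sqrt s)$ is convex in the link indicators, with Lipschitz constant $O((ds)^{-1/2})$. By Talagrand's inequality [18], a deviation of fixed size has Erdős–Rényi probability at most $e^{-cds}$. The same bound then holds in the frozen state.

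Smooth compactly supported functions are differences of such $\chi$. The Erdős–Rényi limit is the semicircle of variance $\sigma_i$, since $p\to0$ and $m_ip\to\infty$ [17]. ∎

The limiting law has variance one and fourth moment $2M^{-1}\sum_i\sigma_i^2$. It is therefore a semicircle exactly when all $\sigma_i$ are equal.

If the $\sigma_i$ fill $[0,2]$ uniformly as $M\to\infty$, the density tends to

$$\int_0^2\frac{\sqrt{(4\sigma-x^2)_+}}{2\pi\sigma}\,\frac{d\sigma}{2}=\frac1{2\pi}\Big(\sqrt{8-x^2}-|x|\arccos\frac{|x|}{\sqrt8}\Big),\qquad |x|\le\sqrt8 .$$

Near the centre this equals $\sqrt2/\pi-|x|/4+O(x^2)$, a triangular peak. Unequal clusters thus suffice to produce both the triangular shape and the localized second zone. This agrees with the absence of both in the reference network of [3], whose clusters have a common link density.

## VI. Conclusion

For large, weakly coupled clusters, the second zone is governed by the cluster sizes. The rewiring dynamics preserves these sizes for exponentially long times. Depending on their spread, the zone is localized, non-ergodic delocalized, or fully delocalized. In the range of Theorem 3, equilibrium selects the last case. There, localization is a memory of the prepared state.

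The results are asymptotic. They concern $d\to\infty$ and $\mu$ of order $(\log d)/d$, so they do not directly describe the simulations at $N=250$. Theorem 1 covers both CERN and RRG, whereas Theorems 2 and 3 are proved only for RRG.

Three questions remain open. We have not determined which cluster sizes a quench from a random graph selects. We have not treated level spacings in the main zone. Finally, we do not know whether equilibrium remains delocalized down to the clustering transition.

## References

[1] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, M. Amini, New J. Phys. **17**, 122002 (2015).

[2] P. von Soosten, S. Warzel, *Non-ergodic delocalization in the Rosenzweig–Porter model*, Lett. Math. Phys. **109**, 905 (2019).

[3] V. Avetisov, A. Gorsky, S. Nechaev, O. Valba, *Many-body localization and new critical phenomena in regular random graphs and constrained Erdős–Rényi networks*, arXiv:1611.08531.

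[4] V. Avetisov, M. Hovhannisyan, A. Gorsky, S. Nechaev, M. Tamm, O. Valba, Phys. Rev. E **94**, 062313 (2016).

[5] D. Foster, J. Foster, M. Paczuski, P. Grassberger, Phys. Rev. E **81**, 046115 (2010), arXiv:0911.2055.

[6] D. Kochergin, I. M. Khaymovich, O. Valba, A. Gorsky, *Anatomy of the fragmented Hilbert space*, arXiv:2305.14416.

[7] P. Akara-pipattana, S. Nechaev, B. Srinivasan, *Motif enrichment as a driver of scale-free behavior in rewired random regular graphs*, arXiv:2604.23152.

[8] P. van der Hoorn, G. Lippner, E. Mossel, *Regular graphs with many triangles are structured*, arXiv:1904.02212.

[9] B. D. McKay, *Asymptotics for symmetric 0-1 matrices with prescribed row sums*, Ars Combin. **19A**, 15 (1985).

[10] B. D. McKay, N. C. Wormald, J. Algorithms **11**, 52 (1990).

[11] N. Alon, E. Fischer, M. Krivelevich, M. Szegedy, *Efficient testing of large graphs*, Combinatorica **20**, 451 (2000).

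[12] E. Bogomolny, U. Gerland, C. Schmit, *Singular statistics*, arXiv:nlin/0012003.

[13] M. Aizenman, M. Shamis, S. Warzel, *Resonances and partial delocalization on the complete graph*, arXiv:1405.3951.

[14] J. Huang, B. Landon, *Spectral statistics of sparse Erdős–Rényi graph Laplacians*, arXiv:1510.06390.

[15] B. Landon, P. Sosoe, H.-T. Yau, *Fixed energy universality of Dyson Brownian motion*, Adv. Math. **346**, 1137 (2019), arXiv:1609.09011.

[16] P. Bourgade, J. Huang, H.-T. Yau, *Eigenvector statistics of sparse random matrices*, arXiv:1609.09022.

[17] L. V. Tran, V. H. Vu, K. Wang, *Sparse random graphs: eigenvalues and eigenvectors*, Random Struct. Algorithms **42**, 110 (2013).

[18] A. Guionnet, O. Zeitouni, *Concentration of the spectral measure for large matrices*, Electron. Commun. Probab. **5**, 119 (2000).
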